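\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[Th]{Hypothesis}
\newtheorem{rmk}[Th]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\im}{Im}

\title{Local Single Ring Theorem without Haar measure}
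\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Single Ring Theorem gives the limit eigenvalue distribution of an $N\times N$ matrix $A=UTV$ whose factors $U,V$ are Haar unitary. We prove that it holds for all \emph{deterministic} unitary matrices $U,V$ such that the largest modulus $\eps$ of an entry of $VU$ tends to zero, however slowly. The only randomness left is in the diagonal matrix $T$: the prescribed singular values are put in random order and given random phases. Under a weak moment condition on $T$ and $T^{-1}$, the theorem holds \emph{locally}, on a scale which is a power of $\eps$, in the bulk and at the edges. We also prove that there are no outliers when $\eps\log N\to0$, and we determine the asymptotic Lyapunov spectrum of the associated matrix products. The proofs rely on a \emph{matrix subordination} result which requires no unitary invariance, and use no bound on the smallest singular value.
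\end{abstract}

\maketitle

\section*{Introduction}

Let $A=UTV$ be an $N\times N$ matrix, with $U,V$ unitary and $T$ diagonal, and suppose that its singular values have asymptotic distribution $\nu$. When $U$ and $V$ are independent and Haar-distributed, the eigenvalues of $A$ fill the ring
\begin{equation}\label{ring}
\{z\in\C\,;\,a\le|z|\le b\},\qquad a^{-2}:=\int s^{-2}\,\ud\nu(s),\quad b^2:=\int s^2\,\ud\nu(s),
\end{equation}
according to a radial law $\rho_\nu$ which depends only on $\nu$. This is the Single Ring Theorem, predicted by Feinberg and Zee \cite{FZ} and proved by Guionnet, Krishnapur and Zeitouni \cite{GKZ}. The law $\rho_\nu$ was computed by Haagerup and Larsen \cite{HL}. Its logarithmic potential can be written (see Section \ref{appHL})
\begin{equation}\label{pot}
\cU_\nu(z):=\int\log|z-w|\,\ud\rho_\nu(w)=\max_{0\le q\le1}\ \frac12\int\log\big(q|z|^2+(1-q)s^2\big)\,\ud\nu(s).
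\end{equation}
Technical hypotheses of \cite{GKZ} were removed in \cite{RV,BD,BES}, and the absence of outliers was proved in \cite{GZ,BG15}. Benaych-Georges \cite{BG} obtained a local version on scales slightly larger than $(\log N)^{-1/4}$, and Bao, Erd\H{o}s and Schnelli \cite{BES} reached the optimal scale in the bulk. All these results, like their extensions to deformed models \cite{HZ}, concern the Haar measure.

It is natural to ask which property of the singular vectors is responsible for the theorem. Our answer is that the left and right singular vectors only need to form two \emph{incoherent} bases. Set
\begin{equation}\label{defeps}
W:=VU,\qquad \eps:=\max_{i,j}|W_{ij}|\ \in[N^{-1/2},1].
\end{equation}
We let $U,V$ be deterministic and we randomize only the order and the phases of the diagonal entries of $T$. We prove that the Single Ring Theorem then holds as soon as $\eps\to0$, and that it holds locally on the scale $\eps^{\alpha}$ for any $\alpha<1/12$. Nothing else is assumed about $W$. It can be a Fourier or Hadamard matrix, a band matrix whose width grows arbitrarily slowly, or a typical sample of the Haar measure. In the last case we recover the local law of \cite{BG} on a polynomial scale, under different hypotheses on $T$, but we do not recover the optimal scale of \cite{BES}.

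Let us compare with what is known without the Haar measure. At the level of moments, Fourier and Hadamard matrices mixed with random diagonal or permutation matrices imitate Haar matrices \cite{TCSV,AF}. This determines singular values but not eigenvalues. For eigenvalues, the results we know of concern particular laws $\rho_\nu$, such as the oriented Kesten--McKay law for regular digraphs \cite{HH} and, above all, the circular law. The closest one is due to Han and Song \cite{HS}. Following the work \cite{Han} on band matrices and a question of Tikhomirov \cite{Tik}, they prove the circular law for every doubly stochastic variance profile whose largest entry tends to zero, under a regularity condition on the law of the entries. Our theorem is the counterpart for matrices with prescribed singular values, the profile being $(|W_{ij}|^2)$. An essential difference is that each row of $TW$ contains a single random variable, so that no averaging takes place within a row.

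The proof starts from Girko's Hermitization, and meets two difficulties. The first is to describe the singular values of $L:=W-zT^{-1}$. In \cite{Kargin,BG}, this kind of information comes from a matrix subordination result, which is derived from the invariance of the Haar measure. We prove such a result without any invariance (Theorem \ref{thsub}), by building an explicit approximate resolvent in the Hoeffding decomposition of the probability space. The only input about $W$, besides unitarity, is that its $n\times n$ submatrices have norm at most $n\eps$.

The second difficulty is the singularity of the logarithm. The estimate of Rudelson and Vershynin \cite{RV} is not available. Besides, $N$ can be arbitrarily large compared with $1/\eps$, so that even a bound $s_{\min}(L)\ge N^{-C}$ would not be enough. We use instead that conjugating $L$ by a positive diagonal matrix $\mre^h$ changes its singular values but not its determinant. This is the imaginary gauge transformation of Hatano and Nelson \cite{HN}. An inequality for stable polynomials, of a type introduced by Gurvits \cite{Gur} and developed in \cite{AO,SV}, allows us to regularize the determinant provided we minimize over $h$. We then show that $h=0$ is almost a minimizer. Indeed, by matrix subordination, the gain produced by $h$ is at most a small multiple of the trace norm of $hW-Wh$, and because $W$ is unitary, this trace norm is controlled by the regularized determinant itself.

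\medskip

\noindent{\bf Organization of the article:} The results are stated in Section \ref{secmain}. In Section \ref{secprop} we admit the matrix subordination and deduce the key estimate, Proposition \ref{propkey}. The local law and its corollaries follow in Section \ref{seclocal}. Section \ref{secsub} contains the proofs of the matrix subordination and of the absence of outliers. Three auxiliary results are gathered in the appendix.

\medskip

\noindent{\bf Notation:} For a matrix $M$, we denote by $\mu_M$ its empirical eigenvalue distribution, by $s_1(M)\ge s_2(M)\ge\cdots$ its singular values, by $\|M\|$ its operator norm and by $\|M\|_1$ its trace norm. For $I,J\subset\{1,\ldots,N\}$ with $|I|=|J|$, $M^{I,J}$ is the minor obtained by \emph{deleting} the rows in $I$ and the columns in $J$, an empty minor being equal to $1$. We write $[X,Y]=XY-YX$. Given independent variables indexed by $k$, $\E_k$ is the expectation with respect to the $k$-th one. For $z\ne0$,
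$$\Lambda=\Lambda(z):=1+|\log\eps|+\big|\log|z|\big|.$$

\section{Main results}\label{secmain}

\subsection{Local law for the Single Ring Theorem}

Let $A=UTV$, where $U,V$ are deterministic $N\times N$ unitary matrices, and let $W$ and $\eps$ be as in \eqref{defeps}. Note that $A$ is similar to $TW$. The matrix $T=\diag(T_1,\ldots,T_N)$ follows one of two models.
\begin{itemize}
\item[(P)] \emph{Prescribed singular values.} We have $T_k=\mre^{\ii\theta_k}s_{\sigma(k)}$, where $0<s_1\le\cdots\le s_N$ are deterministic, $\sigma$ is a uniform permutation, the $\theta_k$ are uniform on $[0,2\pi]$, and $\sigma,\theta_1,\ldots,\theta_N$ are independent. We set $\nu:=\frac1N\sum_k\delta_{s_k}$.
\item[(I)] \emph{Independent entries.} The $T_k$ are i.i.d., real or complex, and $T_1$ has the same law as $-T_1$. We let $\nu$ be the law of $|T_1|$.
\end{itemize}
All these data may depend on $N$.

\begin{hyp}\label{hyp}
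There are $\gamma\in(0,1/2]$ and $K$, independent of $N$, such that
\begin{itemize}
\item[(i)] in model (P), $\int(s^\gamma+s^{-\gamma})\,\ud\nu(s)\le K$;
\item[(ii)] in model (I), $\E|T_1|^\gamma+\sup_{w\in\C}\E|T_1-w|^{-\gamma}\le K$.
\end{itemize}
\end{hyp}

In model (P) no regularity of $\nu$ is required. In model (I), $T_1$ can for instance be a real Gaussian variable, so that $A$ can be a real matrix.

\begin{Th}[Local Single Ring Theorem]\label{thmain}
Under Hypothesis \ref{hyp}, for all $N$, all unitary matrices $U,V$ and all $z\neq0$,
\begin{equation}\label{mainest}
\E\Big|\frac1N\log|\det(A-z)|-\cU_\nu(z)\Big|\le C\Lambda(z)^2\,\eps^{1/6},
\end{equation}
where $C$ depends only on $\gamma$ and $K$.

Suppose moreover that $\eps\to0$ as $N\to\infty$. Fix $z_0\in\C$, $f\in\mathcal{C}^2_c(\C)$ and $\alpha\in[0,1/12)$, and set $r:=\eps^\alpha$ and $f_{z_0,r}(\lambda):=r^{-2}f((\lambda-z_0)/r)$. Then
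\begin{equation}\label{local}
\E\Big|\int f_{z_0,r}\,\ud\mu_A-\int f_{z_0,r}\,\ud\rho_\nu\Big|\longrightarrow0.
\end{equation}
If $W$ is equal to its transpose, the exponents $1/6$ and $1/12$ can be replaced by $1/2$ and $1/4$.
\end{Th}

Thus for the Fourier and Walsh--Hadamard matrices, the local law holds on every scale $N^{-\beta}$ with $\beta<1/8$. At the global scale, logarithmic moments are enough.

\begin{cor}[Single Ring Theorem]\label{corglobal}
In model (P), suppose that $\eps\to0$, that $\nu$ converges weakly to a probability measure $\nu_\infty$ and that $\int|\log s|\,\ud\nu\to\int|\log s|\,\ud\nu_\infty<\infty$. Then $\mu_A$ converges weakly in probability to $\rho_{\nu_\infty}$.
\end{cor}

\begin{rmk}\label{rmknec}
None of the ingredients can simply be dropped.
\begin{itemize}
\item \emph{Incoherence.} If $W=I$, the eigenvalues are the $T_k$.
\item \emph{Random phases or signs.} If $W=W^*$ and $T>0$, the spectrum is real.
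\item \emph{Random order.} If $W$ is block diagonal and $|T_k|$ is constant on each block, the moduli of the eigenvalues are the singular values.
\item \emph{A condition on small singular values.} Let $N=nm$, let $W_0$ be an $n\times n$ unitary matrix, and let $W$ be the block matrix with $W_0$ in the positions $(j,j-1)$, $j\in\mathbb{Z}/m\mathbb{Z}$, and zeros elsewhere. If, in model (I), $\p(T_1=0)=1/2$ and $m/2^n\to\infty$, then with probability tending to one $T$ vanishes on a whole block, and $A$ is nilpotent.
\end{itemize}
We do not expect the exponents to be optimal. Random signs with a discrete $\nu$ are not covered by Theorem \ref{thmain}.
\end{rmk}

\subsection{Matrix subordination}

Let $D=\diag(d_1,\ldots,d_N)$, where the $d_k$ are i.i.d.\ complex variables and $d_1$ has the same law as $-d_1$. No moment or regularity assumption is made here. For $\eta>0$, set
$$\bW:=\begin{pmatrix}0&W\\W^*&0\end{pmatrix},\qquad\bD:=\begin{pmatrix}0&D\\D^*&0\end{pmatrix},\qquad\bG:=(\bW+\bD-\ii\eta)^{-1},$$
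and let $\omega>0$ be any solution of
\begin{equation}\label{omega}
\E\,\frac{\omega+\eta}{|d_1|^2+(\omega+\eta)^2}=\frac{\omega}{1+\omega^2}.
\end{equation}
A solution exists, since the left-hand side is the larger one at $\omega=0$ and the smaller one for $\omega>1/\eta$.

\begin{Th}[Matrix subordination]\label{thsub}
For every unitary matrix $W$ and every $\eta\ge\sqrt\eps$,
$$\big\|\E\,\bG-(\bW-\ii/\omega)^{-1}\big\|\le\frac{20\,\eps}{\eta^2}.$$
\end{Th}

Since $\bW^2=I$, we have
\begin{equation}\label{freeG}
(\bW-\ii/\omega)^{-1}=g\,(\ii+\omega\bW),\qquad\text{where}\quad g:=\frac{\omega}{1+\omega^2}\le\frac12.
\end{equation}

\subsection{Extreme eigenvalues and Lyapunov exponents}

The method used for Theorem \ref{thsub} also shows that the spectrum stays close to the ring \eqref{ring}. Hypothesis \ref{hyp} is not needed for this.

\begin{Th}[No outliers]\label{thout}
In model (P) or (I), suppose that $\|T\|\le K$ almost surely. Then for all $\delta\in(0,1]$,
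$$\p\big(A\text{ has an eigenvalue of modulus at least }b+K\delta\big)\le4N\exp\Big(-\frac{\delta^3}{72\,\eps}\Big).$$
If $\|T^{-1}\|\le K$ almost surely, the same bound holds for $A^{-1}$, with $1/a$ in place of $b$.
\end{Th}

\begin{rmk}
The resulting condition $\eps\log N\to0$ is sharp. Let $W$ be a direct sum of Fourier matrices of size $m^2$, so that $\eps=1/m$, and let the $T_k$ be i.i.d.\ uniform on $\{\pm1,\pm2\}$, so that $b=\sqrt{5/2}$. Each block fixes the indicator vector of the multiples of $m$. Hence each block of $TW$ has the eigenvalue $2$ with probability at least $4^{-m}$. If $m\sim\frac12\log N$, then $2$ is an eigenvalue of $A$ with probability tending to one.
\end{rmk}

As \eqref{mainest} does not involve $N$, it applies to the cyclic block matrix of Remark \ref{rmknec} with $n$ fixed and $m\to\infty$. This gives the Lyapunov spectrum of products with no rotational invariance. The limit is the one found by Newman \cite{New} for isotropic matrices and by Kargin \cite{KarginLyap} for free operators.

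\begin{cor}[Lyapunov exponents]\label{corlyap}
Let $W_0$ be an $n\times n$ unitary matrix and $\eps:=\max_{i,j}|(W_0)_{ij}|$. Let $T^{(1)},T^{(2)},\ldots$ be i.i.d.\ $n\times n$ matrices following model (I) and satisfying Hypothesis \ref{hyp}. Set $P_m:=T^{(m)}W_0\cdots T^{(1)}W_0$ and $\chi_j:=\lim_{m}\frac1m\log s_j(P_m)$. Then for all $r>0$,
$$\Big|\frac1n\sum_{j=1}^n\max(\chi_j,\log r)-\cU_\nu(r)\Big|\le C\Lambda(r)^2\eps^{1/6}.$$
In particular, if $\nu$ is fixed and $\eps\to0$, the empirical law of the $\mre^{\chi_j}$ converges to the image of $\rho_\nu$ under $z\mapsto|z|$.
\end{cor}

\noindent{\bf Note about the constants $c,C$:} These letters denote positive constants which depend only on $\gamma$ and $K$. Their values may differ from one occurrence to the next.

\section{Statement and proof of Proposition \ref{propkey}}\label{secprop}

\begin{propo}\label{propkey}
In model (I), under Hypothesis \ref{hyp}, for all $z\ne0$,
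$$\Big|\frac1N\E\log|\det(A-z)|-\cU_\nu(z)\Big|\le C\Lambda^2\eps^{1/6}.$$
If $W$ is equal to its transpose, the right-hand side can be replaced by $C\Lambda\eps^{1/2}$.
\end{propo}

Fix $z\neq0$ and set $D:=-zT^{-1}$ and $L:=W+D$, so that $\det(A-z)=\det T\det L$. For a real diagonal matrix $h$ and $\eta>0$, let
$$W_h:=\mre^hW\mre^{-h},\qquad L_h:=\mre^hL\mre^{-h}=W_h+D,\qquad Z(\eta,h):=\det(\eta^2+L_hL_h^*).$$
With $h(I):=\sum_{i\in I}h_{ii}$, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
Z(\eta,h)=\sum_{|I|=|J|}\eta^{2|I|}\,\mre^{2h(J)-2h(I)}\,|L^{I,J}|^2.
\end{equation}
Hence $\log Z$ is a convex function of $(\log\eta,h)$, and $Z\ge|\det L|^2$. We define
$$F_0:=\frac1N\E\log|\det L|,\qquad F(\eta,h):=\frac1{2N}\E\log Z(\eta,h),\qquad\Phi(\eta):=\inf_hF(\eta,h).$$
The number $F_0$ is finite by Lemma \ref{lemconc}. We have $F_0\le\Phi(\eta)\le F(\eta,0)$, and $\Phi$ is a nondecreasing convex function of $\log\eta$. By Hadamard's inequality,
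\begin{equation}\label{had}
\log\eta\le F(\eta,0)\le\frac12\E\log\big(\eta^2+(1+|d_1|)^2\big).
\end{equation}
Finally, for $\eta\ge0$, let
\begin{equation}\label{Psi}
\Psi(\eta):=\sup_{\omega\ge0}\ \frac12\,\E\log\frac{|d_1|^2+(\omega+\eta)^2}{1+\omega^2}.
\end{equation}
Taking $q=1/(1+\omega^2)$ in \eqref{pot}, we see that
\begin{equation}\label{UPsi}
\cU_\nu(z)=\Psi(0)+\E\log|T_1|.
\end{equation}
So the quantity to be bounded is $|F_0-\Psi(0)|$.

\begin{lem}\label{lemzero}
For $\eta\ge\sqrt\eps$, we have $|F(\eta,0)-\Psi(0)|\le21\eta$.
\end{lem}

\begin{proof}
As $\log|d_1|$ is integrable, the function maximized in \eqref{Psi} is continuous in $(\eta,\omega)\in[0,\infty)\times[0,\infty]$. Hence $\Psi$ is continuous on $[0,\infty)$. The derivative of this function in $\eta$ lies in $[0,1/\eta]$, so $\Psi$ is locally Lipschitz on $(0,\infty)$. Its derivative in $\omega$ is the difference of the two sides of \eqref{omega}, so for $\eta>0$ the supremum is attained at a solution of \eqref{omega}. With this solution, $\Psi'(\eta)=g\in(0,1/2]$ wherever $\Psi$ is differentiable. In particular, $0\le\Psi(\eta)-\Psi(0)\le\eta/2$.

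Next, $\partial_\eta F(\eta,0)=\frac1{2N}\im\Tr\E\,\bG$. By Theorem \ref{thsub} and \eqref{freeG}, this differs from $g$ by at most $20\eps\eta^{-2}$. Both $F(\eta,0)-\log\eta$ and $\Psi(\eta)-\log\eta$ tend to zero as $\eta\to\infty$. For the first one this follows from \eqref{had}. For the second one, take $\omega=0$ for a lower bound and use $(\omega+\eta)^2\le(1+\omega^2)(1+\eta^2)$ for an upper bound. Integrating from $\eta$ to $\infty$, we get $|F(\eta,0)-\Psi(\eta)|\le20\eps/\eta\le20\eta$.
\end{proof}

The next lemma says that no diagonal conjugation lowers $F$ significantly. It is here that we need an operator norm bound in Theorem \ref{thsub}.

\begin{lem}\label{lemgauge}
For $\sqrt\eps\le\eta\le1$, we have $\Phi(\eta)\ge F(\eta,0)-C\Lambda\eps\eta^{-2}$.
\end{lem}

\begin{proof}
Let $\Gamma:=L^*(\eta^2+LL^*)^{-1}$, which is the lower left block of $\bG$. The derivative at $t=0$ of the convex function $t\mapsto\frac12\log Z(\eta,th)$ is $\real\Tr([h,W]\Gamma)$. By Theorem \ref{thsub} and \eqref{freeG}, $\|\E\Gamma-g\omega W^*\|\le20\eps\eta^{-2}$. Since $\Tr([h,W]W^*)=0$, we obtain
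\begin{equation}\label{gain}
F(\eta,h)\ge F(\eta,0)-\frac{20\eps}{\eta^2}\,\frac{\|[h,W]\|_1}{N}.
\end{equation}

Let us bound this trace norm. Hermitian matrices satisfy $\|\mre^{X+Y}\|\le\|\mre^X\mre^Y\|$ (see \cite[Sect.~IX.3]{Bha}). Applied to $k$-th exterior powers, this says that the sum of the $k$ largest eigenvalues of $X+Y$ is at most $\sum_{j\le k}\log s_j(\mre^X\mre^Y)$. Take $X=h$ and $Y=-WhW^*$. Then $\mre^X\mre^Y=W_hW^*$, and $X+Y=[h,W]W^*$ has trace zero. Choosing for $k$ the number of positive eigenvalues of $X+Y$, we get
$$\frac12\|[h,W]\|_1\le\sum_j\log^+s_j(W_h)\le\frac12\log\det(I+W_hW_h^*).$$
Now we have the identity between $N\times2N$ matrices
$$\begin{pmatrix}I&W_h\end{pmatrix}=\begin{pmatrix}\eta I&L_h\end{pmatrix}B,\qquad B:=\begin{pmatrix}\eta^{-1}I&-\eta^{-1}D\\0&I\end{pmatrix}.$$
Multiplication by $B$ multiplies the volume spanned by the rows by at most $\prod_j\max(1,s_j(B))$. Moreover, $B$ is a direct sum of $2\times2$ matrices whose norms are at most $(2+|d_k|)/\eta$. Therefore
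$$\frac{\|[h,W]\|_1}{2N}\le F(\eta,h)+2\,\E\log\frac{2+|d_1|}{\eta}\le F(\eta,h)+C\Lambda.$$
In the definition of $\Phi(\eta)$, we may restrict to those $h$ for which $F(\eta,h)\le F(\eta,0)$. By \eqref{had}, they satisfy $\|[h,W]\|_1\le C\Lambda N$, and \eqref{gain} concludes the proof.
\end{proof}

It remains to compare $\Phi$ with $F_0$. For this we take $\eta$ much smaller than any power of $\eps$.

\begin{lem}\label{lemsmall}
There is $C_0=C_0(\gamma,K)\ge4$ such that for all $\ell\ge C_0\Lambda$,
\begin{align}
\frac1{2N}\,\E\inf_h\log Z(\mre^{-\ell},h)&\le F_0+C\mre^{-c\ell},\label{quenched}\\
\Phi(\mre^{-2\ell})&\le F_0+C\,\frac{\log\ell}{\ell}.\label{annealed}
\end{align}
\end{lem}

\begin{proof}
Set $\eta:=\mre^{-\ell}$ and $S_k:=\sum_{I\subset\{1,\ldots,k\}}\eta^{|I|}|L^{I,I}|^2$. Then $S_0=|\det L|^2$, and by Lemma \ref{lemcap},
\begin{equation}\label{usecap}
\inf_hZ(\eta,h)\le(1+\eta)^NS_N.
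\end{equation}
For $k\notin I$, the minor $L^{I,I}$ is an affine function of $d_k$ with slope $L^{I\cup\{k\},I\cup\{k\}}$. So there are vectors $u,v$, indexed by the subsets of $\{1,\ldots,k-1\}$ and not depending on $d_k$, such that
$$S_{k-1}=\|u+d_kv\|^2,\qquad S_k=S_{k-1}+\eta\|v\|^2.$$
Projecting on $v$ gives $S_{k-1}\ge\|v\|^2|d_k-w|^2$ for some $w\in\C$ not depending on $d_k$. Hence
$$\E\log\frac{S_k}{S_{k-1}}\le\sup_{w\in\C}\E\log\Big(1+\frac{\eta}{|z|^2\,|T_1^{-1}-w|^2}\Big)\le C\Big(\frac{\sqrt\eta}{|z|}\Big)^{\gamma/4}\le C\mre^{-c\ell}.$$
Here we used $\log(1+x^2)\le Cx^{\gamma/4}$, Lemma \ref{lemconc} (i), and $\ell\ge4|\log|z||$. Summing over $k$ and using \eqref{usecap}, we get \eqref{quenched}.

To prove \eqref{annealed}, we must exchange the infimum and the expectation. Let $L'$ be an independent copy of $L$, with associated function $Z'$. Let
$$M:=\max_{I,J}\ \eta^{|I|}\,\frac{|(L')^{I,J}|}{|L^{I,J}|},$$
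where the maximum runs over the pairs for which $L^{I,J}$ is a nonzero polynomial in $T_1^{-1},\ldots,T_N^{-1}$. These polynomials are affine in each variable. By \eqref{CB},
\begin{equation}\label{compare}
Z'(\eta^2,h)\le M^2Z(\eta,h)\qquad\text{for all }h.
\end{equation}
By Lemma \ref{lemconc} (ii), for $0<t\le c$,
$$\E M^t\le\mre^{Ct^2N}\sum_{|I|=|J|}\eta^{t|I|}\le\mre^{Ct^2N}(1+\eta^{t/2})^{2N}.$$
Take $t=4\log\ell/\ell$, which is allowed if $C_0$ is large. Then $\eta^{t/2}=\ell^{-2}$, and Jensen's inequality gives $\E\log M\le CN\log\ell/\ell$. Taking logarithms in \eqref{compare} and integrating over $L'$ only, we find that for all $h$,
$$2N\Phi(\eta^2)\le2\,\E[\log M\,|\,L]+\log Z(\eta,h).$$
We take the infimum over $h$, then the expectation, and apply \eqref{quenched}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propkey}]
By Lemma \ref{lemzero}, $F_0\le F(\sqrt\eps,0)\le\Psi(0)+21\sqrt\eps$.

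For the lower bound, take $\eta=\eps^{1/3}$. Lemmas \ref{lemzero} and \ref{lemgauge} give
$$\Psi(0)-C\Lambda\eps^{1/3}\le\Phi(\eta)\le\Phi(\mre\eta)\le\Psi(0)+C\eps^{1/3}.$$
Thus the convex function $u\mapsto\Phi(\mre^u)$ has slope at most $C\Lambda\eps^{1/3}$ on $(-\infty,\log\eta]$. Together with \eqref{annealed}, this gives, for $\ell\ge C_0\Lambda$,
$$F_0\ge\Phi(\mre^{-2\ell})-C\frac{\log\ell}\ell\ge\Psi(0)-C\ell\Lambda\eps^{1/3}-C\frac{\log\ell}\ell.$$
The choice $\ell=C_0\Lambda\eps^{-1/6}$ proves the first statement.

If $W$ is equal to its transpose, then $L_{-h}$ is the transpose of $L_h$. So $\log Z(\eta,\cdot)$ is even and convex, hence minimal at $h=0$, and \eqref{quenched} reads $F(\mre^{-\ell},0)\le F_0+C\mre^{-c\ell}$. By Lemma \ref{lemzero}, the convex function $u\mapsto F(\mre^u,0)$ has slope at most $C\sqrt\eps$ on $(-\infty,\log\sqrt\eps]$. Hence $F_0\ge\Psi(0)-C\ell\sqrt\eps-C\mre^{-c\ell}$, and we take for $\ell$ a large multiple of $\Lambda$.
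\end{proof}

\section{Proofs of Theorem \ref{thmain} and of its corollaries}\label{seclocal}

\subsection{Proof of Theorem \ref{thmain} (Local Single Ring Theorem)}

Set
$$Y(z):=\frac1N\log|\det(TW-z)|=\frac1N\log|\det(A-z)|.$$
This determinant is a nonzero polynomial which is affine in each $T_k$. In model (I), Lemma \ref{lemconc} (ii) gives $\E|Y-\E Y|\le CN^{-1/2}\le C\eps$. So \eqref{mainest} follows from Proposition \ref{propkey}.

We turn to model (P). For $u\in\R^N$, let $R(u)$ be the average of $Y(z)$ over the phases $\theta_k$ when $T_k=\mre^{u_k+\ii\theta_k}$. Lemma \ref{lemconc} (ii), applied to the variables $\mre^{\ii\theta_k}$, shows that
\begin{equation}\label{phases}
\E_\theta|Y(z)-R(u)|\le CN^{-1/2}
\end{equation}
for all $u$, with an absolute constant. By Jensen's formula, the average over $\theta$ of $\log|x+y\mre^{t+\ii\theta}|$ is $\max(\log|x|,t+\log|y|)$, which is $1$-Lipschitz in $t$. Therefore
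\begin{equation}\label{lip}
|R(u)-R(u')|\le\frac1N\sum_k|u_k-u_k'|.
\end{equation}

Let $s_1',\ldots,s_N'$ be i.i.d.\ with law $\nu$. Let $\sigma(k)$ be the rank of $s'_k$ in this sample, with ties broken at random, so that $\sigma$ is a uniform permutation. Let $H$ be the distribution function of $\log s'_1$, and $H_N$ the empirical distribution function of the $\log s'_k$. Then
$$\frac1N\E\sum_k|\log s_{\sigma(k)}-\log s_k'|=\E\int_\R|H_N-H|\le\frac1{\sqrt N}\int_\R\sqrt{H(1-H)}\le\frac C{\sqrt N},$$
by Hypothesis \ref{hyp} (i). The variables $\mre^{\ii\theta_k}s'_k$ follow model (I). They satisfy Hypothesis \ref{hyp} (ii), with $K$ multiplied by an absolute constant, because $|s\mre^{\ii\theta}-|w||\ge s|\sin\theta|$. In view of \eqref{phases} and \eqref{lip}, the estimate \eqref{mainest} for model (I) implies it for model (P). The same goes for the improved estimate when $W$ is equal to its transpose.

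Finally, $Y$ and $\cU_\nu$ are the logarithmic potentials of $\mu_A$ and $\rho_\nu$, so
\begin{equation}\label{girko}
\int f_{z_0,r}\,\ud(\mu_A-\rho_\nu)=\frac1{2\pi r^2}\int_\C\Delta f(w)\,(Y-\cU_\nu)(z_0+rw)\,\ud^2w.
\end{equation}
As $\log|\cdot|$ is locally square integrable, \eqref{mainest} shows that the left-hand side of \eqref{local} is $O\big(\eps^{1/6-2\alpha}(1+|\log\eps|)^2\big)$. The exponent $1/6$ becomes $1/2$ when $W$ is equal to its transpose. \qed

\subsection{Proof of Corollary \ref{corglobal} (Single Ring Theorem)}

Let $\mathrm{dist}(\nu,\nu')$ be the $L^1$ Wasserstein distance between the images of $\nu$ and $\nu'$ under the logarithm. By \eqref{pot}, $|\cU_\nu-\cU_{\nu'}|\le\mathrm{dist}(\nu,\nu')$. The assumptions imply that $\mathrm{dist}(\nu,\nu_\infty)\to0$ and that
$$\delta_M:=\sup_N\int(|\log s|-M)_+\,\ud\nu(s)\underset{M\to\infty}{\longrightarrow}0.$$
Replace each $s_k$ by the nearest point of $[\mre^{-M},\mre^M]$, and apply \eqref{mainest} to the new matrix. By \eqref{phases} and \eqref{lip}, we get for the original matrix
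$$\E|Y(z)-\cU_{\nu_\infty}(z)|\le C(M)\Lambda(z)^2\eps^{1/6}+2\delta_M+\mathrm{dist}(\nu,\nu_\infty).$$
We use \eqref{girko} with $r=1$ and $\nu_\infty$ in place of $\nu$, and let $N\to\infty$ and then $M\to\infty$. This gives $\int f\,\ud\mu_A\to\int f\,\ud\rho_{\nu_\infty}$ in probability for all $f\in\mathcal{C}^2_c(\C)$, which is enough because $\rho_{\nu_\infty}$ is a probability measure. \qed

\subsection{Proof of Corollary \ref{corlyap} (Lyapunov exponents)}

Let $N=nm$, let $W$ be the cyclic block matrix of Remark \ref{rmknec}, and let $T=T^{(1)}\oplus\cdots\oplus T^{(m)}$. Set
$$Y_m:=\frac1N\sum_{j=1}^n\log(r^m+s_j(P_m)).$$
By the subadditive ergodic theorem, the limits defining the $\chi_j$ hold in $L^1$. Hence $\E Y_m\to\frac1n\sum_j\max(\chi_j,\log r)$.

For an $n\times n$ unitary matrix $Q$, let $W^Q$ be obtained from $W$ by replacing the block in position $(1,m)$ with $W_0Q$. Then
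$$|\det(TW^Q-r)|=|\det(P_mQ-r^m)|\le\mre^{NY_m},$$
with equality when $-P_mQ$ is positive definite. The choice $Q=I$ and Proposition \ref{propkey} give $\E Y_m\ge\cU_\nu(r)-C\Lambda^2\eps^{1/6}$.

For the upper bound, choose $Q$ so that equality holds. We have $\|W^Q-W\|_1\le2n$, and the map $L\mapsto\frac12\log\det(\eta^2+LL^*)$ is $(2\eta)^{-1}$-Lipschitz for the trace norm. So, with $z=r$ in Section \ref{secprop},
$$\E Y_m\le\E\log|T_1|+F(\eta,0)+\frac1{m\eta}.$$
We take $\eta=\sqrt\eps$, apply Lemma \ref{lemzero} and \eqref{UPsi}, and let $m\to\infty$. The last assertion follows because pointwise convergence of convex functions of $\log r$ implies convergence of their derivatives almost everywhere. \qed

\section{Proofs of Theorems \ref{thsub} and \ref{thout} (Matrix subordination and no outliers)}\label{secsub}

\subsection{Preliminaries}

Let $\xi_1,\ldots,\xi_N$ be independent random variables (they will be the $d_k$ or the $T_k$). Let $\mathcal H$ be the Hilbert space of random vectors $\psi=(\psi(1),\ldots,\psi(N))$ which are square integrable functions of these variables, with $\|\psi\|_{\mathcal H}^2:=\E\sum_k|\psi(k)|^2$. The coordinates $\psi(k)$ take their values either in $\C$ or in $\C^2$. In the second case we identify $(\C^2)^N$ with $\C^{2N}$ by grouping the indices $k$ and $N+k$, so that $\bD$ is block diagonal.

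Every $\psi\in\mathcal H$ has an orthogonal (Hoeffding) decomposition
$$\psi=\sum_{S\subset\{1,\ldots,N\}}\psi_S,\qquad\psi_S:=\prod_{k\in S}(1-\E_k)\prod_{k\notin S}\E_k\,\psi.$$
Let $\mathcal H_n$ be the space of those $\psi$ such that $\psi_S=0$ unless $|S|=n$. Define an orthogonal projection $\Pi$ by
$$(\Pi\psi)(k):=\psi(k)-\E_k\psi(k),$$
and set $\Pi^\perp:=1-\Pi$. Thus $\psi\in\ker\Pi$ means that for each $k$, $\psi(k)$ does not depend on $\xi_k$. Both $\Pi$ and deterministic matrices preserve each $\mathcal H_n$. One can think of $S$ as a record of the sites visited so far, as in Zhandry's compressed oracle method \cite{Zha}.

\begin{lem}\label{lemfock}
\begin{itemize}
\item[(i)] The operators $\Pi W\Pi$ and $\Pi\bW\Pi$ have norm at most $n\eps$ on $\mathcal H_0\oplus\cdots\oplus\mathcal H_n$.
\item[(ii)] Let $X$ be block diagonal, its $k$-th block $X_k$ being a bounded function of $\xi_k$ with $\E X_k=0$ and $\E X_k^*X_k=\kappa^2I$. If $\psi\in\ker\Pi$, then $\Pi X\psi=X\psi$ and $\|X\psi\|_{\mathcal H}=\kappa\|\psi\|_{\mathcal H}$. If moreover $\psi\in\mathcal H_n$, then $X\psi\in\mathcal H_{n+1}$.
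\end{itemize}
\end{lem}

\begin{proof}
We have $(\Pi\psi)_S=1_S\psi_S$, where $1_S$ is the projection on the coordinates in $S$. So $\Pi W\Pi$ acts on $\psi_S$ as the matrix $1_SW1_S$, whose norm is at most $|S|\eps$. The matrix $1_S\bW1_S$ has the same norm. This proves (i). Statement (ii) holds because $X_k$ is a centered function of $\xi_k$, while $\psi(k)$ is a function of the other variables.
\end{proof}

\subsection{Proof of Theorem \ref{thsub} (Matrix subordination)}

We start with a factorization of the kind used by Haagerup \cite{Haa} to add free variables. Set
$$\bg:=(\bD-\ii(\omega+\eta))^{-1},\qquad\bX:=(1+\omega^2)\bg-\ii\omega.$$
We have $(\bW+\bD-\ii\eta)\bg=I+(\bW+\ii\omega)\bg$. Since $\bW^2=I$, it follows that
\begin{equation}\label{factor}
(\bW-\ii\omega)(\bW+\bD-\ii\eta)\,\bg=\bW+\bX.
\end{equation}
The blocks of $\bg$ are
$$\bg_k=\frac{1}{|d_k|^2+(\omega+\eta)^2}\begin{pmatrix}\ii(\omega+\eta)&d_k\\\overline{d_k}&\ii(\omega+\eta)\end{pmatrix}.$$
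By the symmetry of $d_k$ and by \eqref{omega}, $\E\bg_k=\ii gI$ and $\E\bg_k^*\bg_k=\frac g{\omega+\eta}I$. Hence $\E\bX_k=0$ and $\E\bX_k^*\bX_k=\kappa^2I$, where
\begin{equation}\label{kappa}
\kappa^2=\frac{\omega(1+\omega^2)}{\omega+\eta}-\omega^2=\frac{\omega(1-\omega\eta)}{\omega+\eta},\qquad1-\kappa^2=\frac{\eta(1+\omega^2)}{\omega+\eta}>0.
\end{equation}

We now invert $\bW+\bX$ approximately. Given a deterministic unit vector $x\in\C^{2N}$, define
$$\phi_0:=(I-\ii\omega\bW)x,\qquad\phi_{n+1}:=-\Pi^\perp\bW\bX\phi_n.$$
By Lemma \ref{lemfock} (ii) and induction, $\phi_n\in\mathcal H_n\cap\ker\Pi$ and $\|\phi_n\|_{\mathcal H}^2\le(1+\omega^2)\kappa^{2n}$. So the series $\phi:=\sum_n\phi_n$ converges in $\ker\Pi$, and
$$(I+\bW\bX)\phi=\phi_0+\sum_{n\ge0}\Pi\bW\Pi\bX\phi_n.$$
Multiply by $(\bW-\ii\omega)^{-1}\bW$ and use \eqref{factor}. This gives $(\bW+\bD-\ii\eta)\bg\phi=x+u$, that is,
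\begin{equation}\label{approx}
\bG x=\bg\phi-\bG u,\qquad\text{where}\quad u:=(\bW-\ii\omega)^{-1}\bW\sum_{n\ge0}\Pi\bW\Pi\bX\phi_n.
\end{equation}
The terms of the last sum lie in the orthogonal spaces $\mathcal H_{n+1}$, and $\|(\bW-\ii\omega)^{-1}\|^2=1/(1+\omega^2)$. By Lemma \ref{lemfock} (i),
\begin{equation}\label{resid}
\|u\|_{\mathcal H}^2\le\eps^2\sum_{n\ge1}n^2\kappa^{2n}\le\frac{2\eps^2\kappa^2}{(1-\kappa^2)^3}.
\end{equation}
As $\phi(k)$ is independent of $\bg_k$, we get from \eqref{freeG} and \eqref{kappa}
$$\E[\bg\phi]=\ii g\phi_0=(\bW-\ii/\omega)^{-1}x,\qquad\|\bg\phi\|_{\mathcal H}^2\le\frac g{\omega+\eta}\cdot\frac{1+\omega^2}{1-\kappa^2}=\frac g\eta.$$
So it remains to show that the vector $\E[\bG u]$ has norm at most $20\eps\eta^{-2}$.

If $\eta\ge1$, then $\kappa^2\le1/(4\eta^2)$ by \eqref{kappa}. So $\|u\|_{\mathcal H}\le2\eps/\eta$, and we use $\|\bG\|\le1/\eta$.

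If $\sqrt\eps\le\eta\le1$, then $1-\kappa^2\ge\eta/2$, and \eqref{resid} gives $\|u\|_{\mathcal H}\le4\eps\eta^{-3/2}$. By \eqref{approx},
$$\|\bG x\|_{\mathcal H}\le\eta^{-1/2}+4\eps\eta^{-5/2}\le5\eta^{-1/2}.$$
This holds for every deterministic unit vector, and $\bG$ is a normal matrix. Hence for every unit vector $y$,
$$|\langle y,\E[\bG u]\rangle|\le\|\bG^*y\|_{\mathcal H}\|u\|_{\mathcal H}=\|\bG y\|_{\mathcal H}\|u\|_{\mathcal H}\le20\eps\eta^{-2}.$$
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thout} (No outliers)}

We claim that for every deterministic unit vector $x$ and every integer $n\ge1$ such that $\tau:=\sqrt{n\eps}\le1$,
\begin{equation}\label{powers}
\E\|(TW)^nx\|^2\le2(b+3K\tau)^{2n}.
\end{equation}

Consider first model (I). Let $\psi_j:=(TW)^jx$, which belongs to $\mathcal H_0\oplus\cdots\oplus\mathcal H_j$, and set $p_j:=\|\Pi\psi_j\|_{\mathcal H}$ and $q_j:=\|\Pi^\perp\psi_j\|_{\mathcal H}$. By Lemma \ref{lemfock} (i), $\|\Pi W\psi_j\|_{\mathcal H}\le\tau^2p_j+q_j$ for $j\le n$. By Lemma \ref{lemfock} (ii), applied to $T$ and $T^*$, the operators $T\Pi^\perp$ and $\Pi^\perp T$ have norm at most $b$, and $\Pi^\perp T\Pi^\perp=0$. Hence $p_1=b$, $q_1=0$ and
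$$p_{j+1}\le b(p_j+q_j)+K(\tau^2p_j+q_j),\qquad q_{j+1}\le b(\tau^2p_j+q_j).$$
As $b\le K$, the quantity $\max(p_j,q_j/\tau)$ is multiplied by at most $b+3K\tau$ at each step. This gives \eqref{powers}.

In model (P), expand $(TW)^nx=\sum_\beta c_\beta\prod_kT_k^{\beta_k}$, with deterministic vectors $c_\beta$. Averaging over the phases,
$$\E\|(TW)^nx\|^2=\sum_\beta\|c_\beta\|^2\,\E\prod_ks_{\sigma(k)}^{2\beta_k}.$$
Sampling without replacement is negatively associated \cite{JP}, so $\E\prod_ks_{\sigma(k)}^{2\beta_k}\le\prod_k\int s^{2\beta_k}\ud\nu(s)$. The left-hand side is therefore at most its value for i.i.d.\ moduli with law $\nu$, and \eqref{powers} holds again.

Summing \eqref{powers} over an orthonormal basis, we see that the moment of order $2n$ of the spectral radius is at most $2N(b+3K\tau)^{2n}$. Take $n=\lfloor\delta^2/(36\eps)\rfloor$, so that $3\tau\le\delta/2$. If $n=0$, the bound to be proved exceeds $1$. Otherwise, by Markov's inequality, the probability in the theorem is at most
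$$2N\Big(\frac{b+K\delta/2}{b+K\delta}\Big)^{2n}\le2N\mre^{-n\delta/2}\le4N\mre^{-\delta^3/(72\eps)}.$$
For the last assertion, note that $A^{-1}$ is similar to $T^{-1}W^*$. \qed

\section{Appendix}

\subsection{The potential of the single ring law}\label{appHL}

Let $\nu$ be a probability measure on $(0,\infty)$ with $\int|\log s|\,\ud\nu<\infty$. If $\nu=\delta_s$, then $\rho_\nu$ is uniform on the circle of radius $s$, and \eqref{pot} is clear. Otherwise, by \cite{HL} (and \cite{HSch} for unbounded supports), $\rho_\nu$ is the radial law which gives mass $q\in(0,1)$ to the centered disc of radius $\mathcal S(q-1)^{-1/2}$, where $\mathcal S$ is the $S$-transform of the image of $\nu$ under $s\mapsto s^2$. By the definition of $\mathcal S$, this radius $r\in(a,b)$ is characterized by
\begin{equation}\label{HLeq}
\int\frac{r^2\,\ud\nu(s)}{qr^2+(1-q)s^2}=1,\qquad\text{or equivalently}\qquad\int\frac{(r^2-s^2)\,\ud\nu(s)}{qr^2+(1-q)s^2}=0.
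\end{equation}

Let $r=|z|$. The function of $q$ maximized in \eqref{pot} is strictly concave. Its maximum is at $q=0$ if $r\le a$, at $q=1$ if $r\ge b$, and at the solution of \eqref{HLeq} otherwise. By \eqref{HLeq}, the derivative of the maximum with respect to $\log r$ is in all cases equal to this $q$, that is, to $\rho_\nu(B(0,r))$. The logarithmic potential of the radial law $\rho_\nu$ has the same derivative. Both functions are convex in $\log r$ and equal to $\log r+o(1)$ at infinity, so they coincide.

\subsection{Logarithms of multi-affine polynomials}

\begin{lem}\label{lemconc}
Let $T_1,\ldots,T_N$ be i.i.d.\ and satisfy the bound of Hypothesis \ref{hyp} (ii). Let either $\xi_k=T_k$ for all $k$, or $\xi_k=1/T_k$ for all $k$.
\begin{itemize}
\item[(i)] If $|x|^2+|y|^2=1$, then $\E|x+y\xi_1|^{\pm\gamma/4}\le C$.
\item[(ii)] Let $P$ be a nonzero polynomial in $N$ variables, affine in each of them. Then $X:=\log|P(\xi_1,\ldots,\xi_N)|$ is integrable, and $\E\,\mre^{t(X-\E X)}\le\mre^{Ct^2N}$ for $|t|\le c$. In particular, $\operatorname{Var}X\le CN$.
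\end{itemize}
\end{lem}

\begin{proof}
(i) We have $|x+yT_1|\le1+|T_1|$. If $y\ne0$ and $w:=-x/y$, then
$$\frac1{|x+yT_1|}=\frac{\sqrt{1+|w|^2}}{|T_1-w|}\le1+\frac{1+|T_1|}{|T_1-w|}.$$
By the Cauchy--Schwarz inequality, $\E|x+yT_1|^{\pm\gamma/2}\le C$, and this is trivial if $y=0$. For $\xi_1=1/T_1$, write $x+y\xi_1=(xT_1+y)/T_1$ and use the Cauchy--Schwarz inequality again.

(ii) By (i), for $(x,y)\ne(0,0)$, the variable $\log|x+y\xi_1|-\frac12\log(|x|^2+|y|^2)$ has uniformly exponential tails. By induction on $N$, $X$ is integrable. It also follows that for $|t|\le c$, almost surely, $\E_k\,\mre^{t(X-\E_kX)}\le\mre^{Ct^2}$. Now $X-\E X$ is the sum of the martingale increments $\Delta_k:=\E[X-\E_kX\,|\,\xi_1,\ldots,\xi_k]$. By Jensen's inequality, $\E[\mre^{t\Delta_k}\,|\,\xi_1,\ldots,\xi_{k-1}]\le\mre^{Ct^2}$, and the result follows.
\end{proof}

\subsection{Stable polynomials and principal minors}

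A polynomial with real coefficients is called \emph{stable} if it is identically zero or has no zero with all coordinates in the open upper half-plane. We use two standard facts.
\begin{itemize}
\item[(a)] Stability is preserved when a variable is given a real value, and by the operator $1-t\,\partial_x\partial_y$, where $t\ge0$ and $x,y$ are two of the variables \cite{LS,BB}.
\item[(b)] If $p_0+p_1x+p_2y+p_3xy$ is stable, then $p_1p_2\ge p_0p_3$ \cite{Bra}.
\end{itemize}
The proof of the next lemma follows the variable-by-variable argument of Anari and Oveis Gharan \cite{AO} and of Straszak and Vishnoi \cite{SV}.

\begin{lem}\label{lemcap}
For every $N\times N$ matrix $L$ and every $\eta>0$, with $L_h=\mre^hL\mre^{-h}$,
$$\inf_{h\text{ real diagonal}}\det(\eta^2+L_hL_h^*)\le(1+\eta)^N\sum_I\eta^{|I|}|L^{I,I}|^2.$$
\end{lem}

\begin{proof}
For $x,y\in\C^N$, let
$$Q_0(x,y):=\det\begin{pmatrix}\diag(x)&L\\-L^*&\diag(y)\end{pmatrix}=\sum_{|I|=|J|}|L^{I,J}|^2\prod_{i\in I}x_i\prod_{j\in J}y_j.$$
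When all the variables have positive real part, this matrix has a positive definite Hermitian part, so $Q_0\ne0$. Hence $Q_0(x,-y)=Q_0(-\ii x,-\ii y)$ is stable.

Define $Q_1,\ldots,Q_N$ recursively: if
$$Q_{k-1}=q_0+q_1x_k+q_2y_k+q_3x_ky_k,$$
where the $q_i$ are polynomials in $(x_j,y_j)_{j>k}$, set $Q_k:=q_0+\eta q_3$. All these polynomials have nonnegative coefficients, and $Q_N=\sum_I\eta^{|I|}|L^{I,I}|^2$. The polynomial $Q_k(x,-y)$ is obtained from $Q_{k-1}(x,-y)$ by applying $1-\eta\partial_{x_k}\partial_{y_k}$ and setting $x_k=y_k=0$. By (a), it is stable for every $k$.

Give positive values to $(x_j,y_j)_{j>k}$. Then $q_0+q_1x_k-q_2y_k-q_3x_ky_k$ is stable, so $q_1q_2\le q_0q_3$ by (b). Therefore
$$\inf_{x_k,y_k>0,\ x_ky_k=\eta^2}Q_{k-1}=q_0+2\eta\sqrt{q_1q_2}+\eta^2q_3\le(\sqrt{q_0}+\eta\sqrt{q_3})^2\le(1+\eta)Q_k.$$
By induction, the infimum of $Q_0$ over positive $x,y$ with $x_ky_k=\eta^2$ for all $k$ is at most $(1+\eta)^NQ_N$. By \eqref{CB}, the value of $Q_0$ at $x_k=\eta\mre^{-2h_{kk}}$, $y_k=\eta\mre^{2h_{kk}}$ is $\det(\eta^2+L_hL_h^*)$. This proves the lemma.
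\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} N. Anari, S. Oveis Gharan, \emph{A generalization of permanent inequalities and applications in counting and optimization}. Proceedings of STOC 2017.

\bibitem{AF} G.W. Anderson, B. Farrell, \emph{Asymptotically liberating sequences of random unitary matrices}. Adv. Math. 255 (2014).

\bibitem{BES} Z. Bao, L. Erd\H{o}s, K. Schnelli, \emph{Local single ring theorem on optimal scale}. Ann. Probab. 47 (2019).

\bibitem{BD} A. Basak, A. Dembo, \emph{Limiting spectral distribution of sums of unitary and orthogonal matrices}. Electron. Commun. Probab. 18 (2013).

\bibitem{BG15} F. Benaych-Georges, \emph{Exponential bounds for the support convergence in the Single Ring Theorem}. J. Funct. Anal. 268 (2015).

\bibitem{BG} F. Benaych-Georges, \emph{Local Single Ring Theorem}. Ann. Probab. 45 (2017).

\bibitem{Bha} R. Bhatia, \emph{Matrix Analysis}. Springer, 1997.

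\bibitem{BB} J. Borcea, P. Br\"and\'en, \emph{Multivariate P\'olya--Schur classification problems in the Weyl algebra}. Proc. London Math. Soc. 101 (2010).

\bibitem{Bra} P. Br\"and\'en, \emph{Polynomials with the half-plane property and matroid theory}. Adv. Math. 216 (2007).

\bibitem{FZ} J. Feinberg, A. Zee, \emph{Non-Gaussian non-Hermitian random matrix theory: phase transition and addition formalism}. Nuclear Phys. B 501 (1997).

\bibitem{GKZ} A. Guionnet, M. Krishnapur, O. Zeitouni, \emph{The single ring theorem}. Ann. of Math. 174 (2011).

\bibitem{GZ} A. Guionnet, O. Zeitouni, \emph{Support convergence in the single ring theorem}. Probab. Theory Related Fields 154 (2012).

\bibitem{Gur} L. Gurvits, \emph{Hyperbolic polynomials approach to Van der Waerden/Schrijver--Valiant like conjectures}. Proceedings of STOC 2006.

\bibitem{Haa} U. Haagerup, \emph{On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables}. Fields Inst. Commun. 12 (1997).

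\bibitem{HL} U. Haagerup, F. Larsen, \emph{Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras}. J. Funct. Anal. 176 (2000).

\bibitem{HSch} U. Haagerup, H. Schultz, \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra}. Math. Scand. 100 (2007).

\bibitem{Han} Y. Han, \emph{The circular law for non-Hermitian random band matrices: optimal bandwidth, periodic profile and discrete law}. arXiv:2609.01295.

\bibitem{HS} Y. Han, Z. Song, \emph{A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices}. arXiv:2611.25547.

\bibitem{HN} N. Hatano, D.R. Nelson, \emph{Localization transitions in non-Hermitian quantum mechanics}. Phys. Rev. Lett. 77 (1996).

\bibitem{HH} Y. He, J. Huang, \emph{The oriented Kesten--McKay law for random regular digraphs}. arXiv:2609.05297.

\bibitem{HZ} C.-W. Ho, P. Zhong, \emph{Deformed single ring theorems}. arXiv:2210.11147.

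\bibitem{JP} K. Joag-Dev, F. Proschan, \emph{Negative association of random variables with applications}. Ann. Statist. 11 (1983).

\bibitem{KarginLyap} V. Kargin, \emph{Lyapunov exponents of free operators}. J. Funct. Anal. 255 (2008).

\bibitem{Kargin} V. Kargin, \emph{Subordination for the sum of two random matrices}. Ann. Probab. 43 (2015).

\bibitem{LS} E.H. Lieb, A.D. Sokal, \emph{A general Lee--Yang theorem for one-component and multicomponent ferromagnets}. Comm. Math. Phys. 80 (1981).

\bibitem{New} C.M. Newman, \emph{The distribution of Lyapunov exponents: exact results for random matrices}. Comm. Math. Phys. 103 (1986).

\bibitem{RV} M. Rudelson, R. Vershynin, \emph{Invertibility of random matrices: unitary and orthogonal perturbations}. J. Amer. Math. Soc. 27 (2014).

\bibitem{SV} D. Straszak, N.K. Vishnoi, \emph{Belief propagation, Bethe approximation and polynomials}. arXiv:1708.02581.

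\bibitem{Tik} K. Tikhomirov, \emph{On pseudospectrum of inhomogeneous non-Hermitian random matrices}. arXiv:2307.08211.

\bibitem{TCSV} A.M. Tulino, G. Caire, S. Shamai, S. Verd\'u, \emph{Capacity of channels with frequency-selective and time-selective fading}. IEEE Trans. Inform. Theory 56 (2010).

\bibitem{Zha} M. Zhandry, \emph{How to record quantum queries, and applications to quantum indifferentiability}. Proceedings of CRYPTO 2019.

\end{thebibliography}

\end{document}
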